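# Tilting posets and truncated m-Cambrian lattices are fractionally Calabi–Yau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinau proved that Cambrian lattices are fractionally Calabi–Yau. We extend this theorem to every Fuss parameter $m\ge1$, using a truncation of the incidence algebra of the $m$-Cambrian lattice, and we determine the exact period. We also prove the analogous periodicity for positive clusters. For $m=1$ this shows that posets of tilting modules of Dynkin type are fractionally Calabi–Yau, with the dimension predicted by Chapoton. The proofs cover all finite Coxeter types and all fields, and use no computer calculation.

## 1. Introduction

Let $W$ be a finite irreducible Coxeter group of rank $n$, with Coxeter number $h$, degrees $d_1,\dots,d_n$ and a Coxeter element $c$. Let $m\ge1$.

The *$m$-Cambrian lattice* $L_m$ consists of the $m$-clusters, ordered by increasing flips [FR, STW]. The positive clusters form an interval $L_m^+$. Thus $L_1$ is the Cambrian lattice, and for crystallographic $W$ the lattice $L_1^+$ is the poset of tilting modules of a hereditary algebra of type $W$. By [FR], the cardinalities are $\prod_i(D-d_i)/d_i$, where
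$$D=(m+1)h+2\ \text{ for }L_m,\qquad D=(m+1)h\ \text{ for }L_m^+ .$$

Chapoton [Ch] predicts that such a product formula comes from a derived category whose Serre functor satisfies $\mathbb S^D\cong[\sum_i(D-2d_i)]$. His candidates include the Cambrian lattices and the tilting posets [Ch, §4].

**Known results.**

- Rognerud [Ro] proved the fractional Calabi–Yau property for Tamari lattices. With Ladkani's equivalences [La], this covers tilting posets of type $A$.
- Gottesman [Go] proved it for lattices of order ideals of rectangles.
- Pan [Pa] proved it for rational Dyck posets, which realise the above numbers in type $A$.
- For general $W$, the best result I know is Kleinau's [Kl]: $\mathbb S^{2h+2}\cong[nh]$ for $L_1$, with both numbers halved in a list of types. Types $H_3$ and $H_4$ are checked there by computer.

**New results.** The lattices $L_m$ and $L_m^+$ are intervals in an infinite lattice $\mathcal L$ with a shift automorphism $x\mapsto x[1]$ (§2 and §7). Fix any field $k$. Let $C_m$ and $C_m^+$ be the quotients of their incidence algebras over $k$ by the span of the pairs $x\le y$ with $y\not\le x[1]$. For $m=1$ there are no such pairs, so $C_1$ and $C_1^+$ are the incidence algebras themselves.

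**Theorem.** *For all $W$, $c$, $k$ and $m\ge1$ there are isomorphisms of functors*

**(A)** $\ \mathbb S^{(m+1)h+2}\cong[mnh]\ $ *on* $D^b(C_m)$,

**(B)** $\ \mathbb S^{(m+1)h}\cong[n(mh-2)]\ $ *on* $D^b(C_m^+)$.

*If $-1\in W$, both numbers in each relation can be halved. Part (A) is then optimal: every relation $\mathbb S^d\cong[a]$ on $D^b(C_m)$ is a power of the halved relation if $-1\in W$, and of the displayed relation otherwise.*

The relation (A) for $m=1$ is Kleinau's theorem. Part (B) for $m=1$ gives:

**Corollary.** *The lattice of positive clusters of every finite Coxeter type, and in particular every tilting poset of Dynkin type, satisfies $\mathbb S^{2h}\cong[n(h-2)]$.*

The truncation cannot simply be omitted for $m\ge2$; see §7. We do not address Chapoton's conjectural equivalence with a Fukaya–Seidel category.

**Credit for methods.** From [Kl] we take the idea of indexing modules by higher clusters and arguing by induction along mutations. Lemma 7 adapts [Ro, Theorem 1.2] and [Go, Theorem B]. The truncation resembles the interlacing relations in [Go, Pa]. The cubes in §6 were suggested by the correspondence between ordered clusters and signed exceptional sequences [IgT].

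## 2. A model for all finite Coxeter types

Write $c=s_1\cdots s_n$. Let $\alpha_1,\dots,\alpha_n$ be the unit simple roots in the reflection representation $V$, and let $o_{ab}$ be the order of $s_as_b$.

We use the classical unfoldings (cf. [Lu]). There is a connected $ADE$ graph $Q$ with Coxeter number $h$, a surjection $f:Q_0\to\{1,\dots,n\}$ with no edge inside a fibre, and weights $w_i>0$ such that
$$\sum_{j\sim i,\ f(j)=b}w_j=2\cos(\pi/o_{f(i)b})\,w_i\qquad(b\ne f(i)).\tag{1}$$
Explicitly:

- In types $ADE$, take $f=\mathrm{id}$ and $w_i=1$.
- For $B_n$ and $F_4$, fold $A_{2n-1}$ and $E_6$, with weight $\sqrt2$ at fixed vertices and $1$ elsewhere.
- For $I_2(h)$, take $A_{h-1}$, with $f$ given by parity and $w_j=\sin(j\pi/h)$.
- For $H_3$ and $H_4$, replace each node $a$ by $a',a''$, of weights $1$ and $(1+\sqrt5)/2$. Replace a simple edge $ab$ by $a'b'$ and $a''b''$, and the $5$-edge $ab$ by the path $a',b'',a'',b'$. This gives $D_6$ and $E_8$.

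Orient $Q$ so that the projectives of $\Lambda=\mathbb CQ$ have irreducible maps $P_i\to P_j$ for $i\sim j$ with $f(i)<f(j)$. Let $\mathcal D=D^b(\Lambda)$, with Auslander–Reiten translation $\tau$ and Serre functor $\nu=\tau[1]$. Recall that $\tau^{-h}=[2]$ on objects. An object has *degree* $d$ if it lies in $(\operatorname{mod}\Lambda)[d]$.

Define $\theta:K_0(\mathcal D)\to V$ by sending the $i$-th simple module to $w_i\alpha_{f(i)}$. By (1), $\theta$ intertwines the product of the reflections in $f^{-1}(a)$ with $s_a$. Hence
$$\theta(\tau^{-t}P_i)=w_i\,c^ts_1\cdots s_{a-1}\alpha_a\qquad(a=f(i),\ t\in\mathbb Z).\tag{2}$$
The *blocks* are the objects $B_{a,t}=\bigoplus_{f(i)=a}\tau^{-t}P_i$. They partition the indecomposables of $\mathcal D$. In types $ADE$ they are just the indecomposables.

**Lemma 1.**

(a) *Order the blocks lexicographically by $(t,a)$. There are no nonzero maps from a block to an earlier one. For each block $B$, the complex $\operatorname{RHom}(B,B)$ is a product of copies of $\mathbb C$ in degree $0$.*

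(b) *Each block has a single degree, and $\tau$ and $[1]$ permute the blocks.*

(c) *For a block $B$ and an indecomposable $Y$, each of the conditions $\operatorname{Hom}(B,Y)=0$ and $\operatorname{Hom}(Y,B)=0$ depends only on the block of $Y$.*

(d) *If $-1\in W$, then $\tau^{-h/2}B=B[1]$ for every block $B$.*

*Proof.* (a) Every arrow of the Auslander–Reiten quiver increases $(t,a)$, and every block is a translate of a projective.

(b) The functor $\tau^{-1}$ raises the degree of an indecomposable by $0$ or $1$, and the sign of $\theta$ gives the parity of the degree. By (2), the degree is therefore constant on blocks.

The summands of $\Lambda[1]$ are the indecomposables of degree $1$ whose translate has degree $0$, so they form $n$ blocks. The $\theta$-images within a block are proportional, whereas the $n$ vectors $s_1\cdots s_{a-1}\alpha_a$ are linearly independent. So these $n$ blocks are the $B_{a,0}[1]$.

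(c) By translation, assume $B=B_{a,0}$. Then $\operatorname{Hom}(B,Y)\neq0$ exactly when $Y$ has degree $0$ and $\alpha_a$ occurs in $\theta(Y)$. Serre duality gives the other statement.

(d) Recall that $-1\in W$ if and only if $h$ is even and $c^{h/2}=-1$. In that case the sign changes along a $\tau$-orbit are $h/2$-periodic, so $\tau^{-h/2}$ raises all degrees by $1$. Thus $\tau^{-h/2}B_{a,0}$ is a block of $\Lambda[1]$, and (2) identifies it as $B_{a,0}[1]$. ∎

For arbitrary objects write
$$Y\le Z\iff\operatorname{Hom}(Y,Z[i])=0\ \text{ for all }i>0 .$$
An object $T$ is *presilting* if $T\le T$. It is then *silting in* $\operatorname{thick}T$. Orthogonals $\perp$ refer to the vanishing of $\operatorname{RHom}$. We use the following standard facts.

**(F1)** [AI, §2] Let $T$ be silting in $\mathcal E$, and put $\mathcal U_T=\{Z\in\mathcal E:T\le Z\}$. Then $\mathcal U_T$ is the closure of $\{T[i]:i\ge0\}$ under extensions and summands, and $\operatorname{add}T=\{Y\in\mathcal U_T:Y\le\mathcal U_T\}$. Consequently $Y\le T\le Z$ with $Z\in\mathcal E$ implies $Y\le Z$, and $\le$ partially orders the basic silting objects of $\mathcal E$.

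**(F2)** [Br, InT] Every thick $\mathcal E\subset\mathcal D$ is admissible, and $\mathcal E\cap\operatorname{mod}\Lambda$ is a wide subcategory with a projective generator and an injective cogenerator.

**(F3)** [AI, Theorem 2.37] If $U$ is silting in $\mathcal E'\subset\mathcal E$, the quotient functor gives a bijection from basic silting objects of $\mathcal E$ containing $U$ to basic silting objects of $\mathcal E/\mathcal E'$.

**(F4)** [KV, BRT] A subcategory of $\mathcal D$ that is closed under $[1]$, extensions and summands, and lies between two shifts of $\mathcal U_\Lambda$, equals $\mathcal U_T$ for a silting object $T$ of $\mathcal D$. A basic presilting object with $|Q_0|$ indecomposable summands is silting in $\mathcal D$.

Call a subcategory *saturated* if its indecomposables form a union of blocks. Call an object saturated if it is a sum of distinct blocks. By Lemma 1(c), Hom-vanishing conditions against saturated objects define saturated subcategories. So a saturated object generates a saturated thick subcategory, namely a double orthogonal. By (F1), a basic silting object $T$ of a saturated thick subcategory is saturated if and only if $\mathcal U_T$ is.

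Let $\mathcal L$ be the poset of saturated silting objects of $\mathcal D$. By (F4) it has joins, given by intersecting the categories $\mathcal U_T$. Every finite subset lies in a finite interval $[\Lambda[-i],\Lambda[i]]$, so $\mathcal L$ is a lattice. We set
$$L_m=[\Lambda,\Lambda[m]],\qquad L_m^+=[\Lambda,\nu\Lambda[m-1]].$$
The blocks allowed in $L_m^+$ are those of degrees $0,\dots,m-1$. In $L_m$ the blocks of $\Lambda[m]$ are allowed too. We compare this with the combinatorial definition in §7.

## 3. Completions

For a presilting object $U$, let $Y\mapsto\bar Y$ be the left adjoint of the inclusion $U^\perp\subset\mathcal D$.

**Lemma 2.** *If $Y\le U\le Z$, then $\operatorname{Hom}(Y,Z[i])\to\operatorname{Hom}(\bar Y,\bar Z[i])$ is bijective for $i>0$ and surjective for $i=0$.*

*Proof.* In the triangle $U'\to Z\to\bar Z\to U'[1]$ we have $U'\in\operatorname{thick}U$ and $U\le U'$. So $Y\le U'$ by (F1). Apply $\operatorname{Hom}(Y,-)$. ∎

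A *step* is an inclusion $\mathcal E'=\operatorname{thick}U_0\subset\mathcal E=\operatorname{thick}(U_0\oplus B)$, where $U_0\oplus B$ is saturated and presilting and $B$ is a block.

**Lemma 3.** *For a step $\mathcal E'\subset\mathcal E$ we have $\mathcal E\cap\mathcal E'^\perp=\operatorname{thick}S$ for a unique block $S$ of degree $0$, called its label. Let $U$ be saturated and silting in $\mathcal E'$. The saturated silting objects of $\mathcal E$ containing $U$ are*
$$T_j=T_j(U)=U\oplus B_j\qquad(j\in\mathbb Z),$$
*where $B_j$ is a block with $\bar B_j=S[j]$. Moreover:*

(a) *For $Y\in\mathcal E$,*
$$T_j\le Y\iff U\le Y\text{ and }\bar Y\in\operatorname{add}S[\ge j],$$
$$Y\le T_j\iff Y\le U\text{ and }\bar Y\in\operatorname{add}S[\le j].$$

(b) *For $x$ saturated and silting in $\mathcal E$, the set $\{j:x\le T_j\le x[1]\}$ is empty or consists of two consecutive integers.*

(c) *For $i>0$, $\operatorname{Hom}(B_l,B_j[i])\ne0$ if and only if $l=j+i$. Hence $\deg B_{j+1}-\deg B_j\in\{0,1\}$.*

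(d) *$T_j(U)\le T_l(U')$ if and only if $U\le U'$ and $j\le l$. Also $T_j(U)[1]=T_{j+1}(U[1])$.*

(e) *There is $e\in\{0,1\}$, depending only on the step, such that if $U$ is a module, then $T_j$ is a module exactly for $0\le j\le e$.*

(f) *Let $\mathcal E=\mathcal D$. Then $e=0$ if and only if $S$ is injective. If $\Lambda\le U\le\Lambda[r]$, then $T_j\in L_r$ exactly for $0\le j\le r$. If $\Lambda\le U\le\nu\Lambda[r-1]$, then $T_j\in L_r^+$ exactly for $0\le j\le r-1+e$.*

*Proof.* Identify $\mathcal E/\mathcal E'$ with the saturated category $\mathcal E''=\mathcal E\cap\mathcal E'^\perp$. The object $\bar B$ is silting in $\mathcal E''$. For each indecomposable summand $Y$ of $B$ we have $\bar Y\neq0$, since otherwise (F1) would give $Y\in\operatorname{add}U_0$. By Lemmas 1(a) and 2, the $\bar Y$ are Hom-orthogonal indecomposables.

The category $\mathcal U_{\bar B}=\{Z\in\mathcal E'':B\le Z\}$ is saturated, so $\bar B$ is saturated. For a block $B'$ of $\bar B$, the space $\operatorname{Hom}(\bar Y,B')=\operatorname{Hom}(Y,B')$ is nonzero for one $Y$, hence for all. Therefore $\bar B=B'$ is a single block. Let $S$ be its shift of degree $0$. By Lemma 1(a), $\mathcal E''=\operatorname{thick}S$ is a product of copies of $D^b(\mathbb C)$.

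Let $T_j=U\oplus B_j$ correspond to $S[j]$ under (F3). Lemma 2 gives (a), so $T_j$ is saturated. By the argument above, any block of $B_j$ maps onto a whole block, which must be $S[j]$. That block together with $U$ already generates $\mathcal E$, so it is all of $B_j$.

Suppose $x$ is saturated and silting in $\mathcal E$, with $x\le U\le x[1]$. Lemma 2, applied to $x$ and $x[1]$, shows that $\bar x$ is silting in $\mathcal E''$. So each summand of $S$ occurs in $\bar x$ with exactly one shift. By Lemma 1(c) this shift $j$ is the same for all summands. By (a), $x\le T_l\le x[1]$ exactly for $l\in\{j,j+1\}$. This proves (b). If $x$ contains $U$, then (a) gives $x\le T_j\le x$, so our list of completions is complete.

Part (c) follows from Lemma 2, and (d) from (a).

Let $P$ and $I$ be a projective generator and an injective cogenerator of $\mathcal E\cap\operatorname{mod}\Lambda$. An object $Y\in\mathcal E$ is a module if and only if $P\le Y\le I$. We have $0\neq\bar P\in\operatorname{add}S$ and $0\neq\bar I\in\operatorname{add}(S\oplus S[1])$. Put $e=0$ if $\operatorname{Hom}(I,S)\ne0$, and $e=1$ otherwise. Now (e) and (f) follow from (a), using that quotients of injective $\Lambda$-modules are injective. ∎

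## 4. Modules over the truncated algebras

We treat both cases together. Put $\Omega=\Lambda[m]$ in case (A) and $\Omega=\nu\Lambda[m-1]$ in case (B). Let
$$L=[\Lambda,\Omega]\ \subset\ X=[\Lambda,\Omega[1]].$$

In the incidence category of $\mathcal L$ over $k$, the pairs $x\le y$ with $y\not\le x[1]$ span an ideal. Let $\mathcal N$ be the quotient. Thus $\mathcal N(x,y)=k\,e_{xy}$ if $x\le y\le x[1]$, and it is zero otherwise. Our algebra $C$ is the full subcategory of $\mathcal N$ on $L$. It is directed, so it has finite global dimension. Modules are contravariant functors.

For $T\in X$ define
$$M_T=\mathcal N(-,T)|_L .$$
This is a functor of $T$. For $x\in L$, the module $M_x$ is the indecomposable projective at $x$. The composition pairing $\mathcal N(y,x[1])\times\mathcal N(x,y)\to\mathcal N(x,x[1])=k$ is perfect. So $M_{x[1]}$ is the indecomposable injective at $x$, and
$$\mathbb SM_x\cong M_{x[1]},\quad\text{naturally in }x\in L.\tag{3}$$

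A *ridge* is an object $U$ obtained by deleting one block from an element of $X$. By Lemma 3(f), its completions in $X$ are $T_0<\dots<T_q$, where $q=m+1$ in case (A) and $q=m+e$ in case (B). Since $[x,x[1]]\subset X$ for $x\in L$, Lemma 3(b) shows that
$$0\to M_{T_0}\to M_{T_1}\to\dots\to M_{T_q}\to0\tag{4}$$
is exact.

Call a block *high* if $B\not\le\Omega$, and *low* if it has degree $0$. An element of $X$ with no high block lies in $L$. One with no low block lies in $L[1]$.

**Lemma 4.** *If $T\in X$ has a high block, then $T=T_q(T/B)$ for some high block $B$ of $T$. If $T$ has a low block, then $T=T_0(T/B)$ for some low block $B$ of $T$.*

*Proof.* Take the last high block $B$ of $T$ in the order of Lemma 1(a). A block receiving a nonzero map from a high block is high. (In case (A), use that submodules of projectives are projective.) Hence $\operatorname{Hom}(B,T/B)=0$, and $T/B\oplus B[1]$ is silting. This is the completion following $T$, and it is not in $X$. Dually, use the first low block $B$ and $T/B\oplus B[-1]$. ∎

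**Lemma 5.** *Let $T,T'\in X$. The natural map $\mathcal N(T,T')\to\operatorname{RHom}_C(M_T,M_{T'})$ is an isomorphism in each of the following cases:*

(i) *$T\le T'$;*

(ii) *$B\not\le T'$ for some block $B$ of $T$ that is not high;*

(iii) *$T\not\le B'$ for some block $B'$ of $T'$ that is not low.*

*Proof.* (i) Put $z=T\wedge\Omega\in L$. The map $M_z\to M_T$ is onto. Its kernel is supported on the lower set $\{x\in L:T\not\le x[1]\}$, so it is resolved by projectives $M_x$ with $x$ in this set. The module $M_{T'}$ vanishes on this set. Hence $\operatorname{RHom}(M_T,M_{T'})=\mathcal N(z,T')$. Finally, $T'\le z[1]=T[1]\wedge\Omega[1]$ if and only if $T'\le T[1]$.

(ii) Here $\mathcal N(T,T')=0$. We show $\operatorname{RHom}(M_T,M_{T'})=0$ by upward induction over all $T\in X$ containing $B$. If $T\in L$, this complex is $\mathcal N(T,T')=0$. Otherwise Lemma 4 and (4) resolve $M_T$ by modules $M_{T_j}$ with $T_j<T$. Only a high block is changed, so each $T_j$ contains $B$.

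(iii) Use downward induction over all $T'\in X$ containing $B'$. If $T'=x[1]$ with $x\in L$, then $\operatorname{RHom}(M_T,M_{T'})=M_T(x)^*=0$, since $T\not\le x[1]$. Otherwise Lemma 4 and (4) coresolve $M_{T'}$ by modules attached to larger elements containing $B'$. ∎

A *polygon* is a sequence $Z_0,\dots,Z_p$ in $D^b(C)$, with $p\ge1$, that has the following two properties.

- There is an acyclic complex $K$ with a filtration $K=K^{(0)}\supset\dots\supset K^{(p+1)}=0$ such that $Z_i=K^{(i)}/K^{(i+1)}$.
- For $i<p$, we have $\operatorname{RHom}(Z_i,Z_i)=k$, and $\operatorname{RHom}(Z_i,Z_l)=0$ for $l\notin\{i,i+1\}$.

We extend a polygon to all integer indices by $Z_{i+p+1}=Z_i[-2]$.

**Lemma 6.** *In a polygon, for all integers $i$,*
$$\operatorname{RHom}(Z_i,Z_i)=k,\qquad\operatorname{RHom}(Z_i,Z_{i+1})=k[-1],$$
*and $\operatorname{RHom}(Z_i,Z_l)=0$ for $l\not\equiv i,i+1\pmod{p+1}$.*

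*Let $Z'$ be another polygon with the same $p$, and let $s,a\in\mathbb Z$. If $\mathbb SZ_i\cong Z'_{i+s}[a]$ for $0\le i<p$, then the same holds for $i=p$.*

*Proof.* For $0\le i<p$, apply $\operatorname{RHom}(Z_i,-)$ to the filtration. Only two subquotients contribute, and they must cancel. So the connecting map $Z_i\to Z_{i+1}[1]$ is nonzero and spans $\operatorname{RHom}(Z_i,Z_{i+1})$.

Next apply $\operatorname{RHom}(-,Z_l)$ to $Z_p\cong(K/K^{(p)})[-1]$. For $0<l<p$ the contributions of $Z_{l-1}$ and $Z_l$ cancel. For $l=0$ we obtain $k[1]$, and for $l=p$ we obtain $k$. This proves the first statement.

Thus any $p$ consecutive terms form an exceptional sequence. Since $K$ is acyclic, they generate all the other terms.

The object $\mathbb SZ_p$ therefore lies in the category generated by the exceptional sequence $Z'_{s-1},\dots,Z'_{s+p-2}$. It is right orthogonal to $Z'_s,\dots,Z'_{s+p-2}$, so it lies in $\operatorname{thick}Z'_{s-1}$. Being exceptional, it is a shift of $Z'_{s+p}$. The equality $\operatorname{RHom}(\mathbb SZ_{p-1},\mathbb SZ_p)=k[-1]$ shows that the shift is $a$. ∎

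**Lemma 7.** *Let $d>0$. Suppose that for each $x\in L$ there is a bounded complex of projectives $N_x$ such that:*

- *its terms contain $M_x$ exactly once, and otherwise only modules $M_y$ with $y<x$;*
- *$\mathbb S^dN_x\cong N_x[a_x]$ for some integer $a_x$.*

*Then $\mathbb S^d\cong[a_\Lambda]$ as functors.*

*Proof.* For a lower set $J\subset L$ we have $\operatorname{thick}(M_y:y\in J)=\operatorname{thick}(N_y:y\in J)$, so $\mathbb S^d$ maps this category onto itself. Inside the category for $\{y\le x\}$, the left orthogonal of the category for $\{y<x\}$ is $\operatorname{thick}M_x$. Hence $\mathbb S^dM_x$ is a shift of $M_x$. The shift is $a_x$, because $\operatorname{RHom}(M_x,N_x)$ is one-dimensional.

For $y\in L$ put $y^-=y[-1]\vee\Lambda$. The $i$-th iterate of this operation is $y[-i]\vee\Lambda$, which is eventually $\Lambda$. So $y^-<y$ for $y\neq\Lambda$. As $\mathcal N(y^-,y)\ne0$, all $a_y$ equal $a_\Lambda$.

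The autoequivalence $\mathbb S^d[-a_\Lambda]$ is given by a complex of bimodules and fixes every indecomposable projective. It is therefore the twist by an automorphism $e_{xy}\mapsto\lambda_{xy}e_{xy}$ of $C$.

Define $\mu_\Lambda=1$ and $\mu_y=\mu_{y^-}\lambda_{y^-y}$. We claim that $\mu_y=\mu_x\lambda_{xy}$ whenever $x<y\le x[1]$ in $L$. Indeed $y^-\le x<y\le y^-[1]$, so induction on $y$ gives
$$\mu_x\lambda_{xy}=\mu_{y^-}\lambda_{y^-x}\lambda_{xy}=\mu_{y^-}\lambda_{y^-y}=\mu_y .$$
Hence the automorphism is inner. ∎

## 5. Proof of (A)

### Rotation

Put $r=m+1$ and $G=\tau^{-1}[r]$. The blocks $B$ with $\Lambda\le B\le\Lambda[r]$ form a fundamental domain for the free action of $G$ on blocks. Define a permutation $R$ of this domain by
$$B[1]=G^{\epsilon(B)}RB .$$
Here $\epsilon(B)=1$ if $B$ is high, and $\epsilon(B)=0$ otherwise. Extend $R$ and $\epsilon$ additively to sums of blocks.

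For $Y,Z$ in the domain and $1\le i\le r$,
$$\operatorname{Hom}(Y,G^aZ[i])\cong\begin{cases}\operatorname{Hom}(Y,Z[i])&a=0,\\ \operatorname{Hom}(Z,Y[r+1-i])^*&a=-1,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$
For $a\ge1$ this holds because $Y\le\Lambda[r]\le G^aZ$. For $a<0$ it then follows from Serre duality, since $\nu=G^{-1}[r+1]$.

Also $\operatorname{Hom}(Y,Z[i])=0$ for $i>r$. So $Y\oplus Z$ is presilting exactly when all the groups (5) vanish, and this condition is $R$-invariant. By (F4), $R$ permutes $X$.

**Proposition 8.** *For all $T\in X$, we have $\mathbb SM_T\cong M_{RT}[m\,\epsilon(T)]$.*

*Proof.* We first check that for any ridge the objects $Z_j=M_{T_j}[-j]$, $0\le j\le r$, form a polygon, with the acyclic complex (4). Let $j\le m$.

For $l\ge j$, Lemmas 5(i) and 3(d) give the required values of $\operatorname{RHom}(Z_j,Z_l)$. For $l<j$ we have $B_j\not\le B_l$, so Lemma 5 gives vanishing unless $B_j$ is high and $B_l$ is low. High blocks have degree at least $m$, so by Lemma 3(c) this exception forces $(j,l)=(m,0)$. For that pair, apply $\operatorname{RHom}(M_{T_m},-)$ to (4). The terms $m$ and $m+1$ cancel and the terms $1,\dots,m-1$ vanish. So the term $0$ vanishes too.

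Now use upward induction on $T$. For $T\in L$ the claim is (3). Otherwise $T=T_r(U)$ for a ridge $U$, by Lemma 4.

Use primes for the data of the ridge $RU$. Write $RB_j=B'_{\rho(j)}$ and $\epsilon_j=\epsilon(B_j)$. Since $\operatorname{Hom}(B_{j+1},B_j[1])\neq0$, we have
$$\operatorname{Hom}\big(B'_{\rho(j+1)},\,G^{\epsilon_j-\epsilon_{j+1}}B'_{\rho(j)}[1]\big)\ne0 .$$
By (5) and Lemma 3(c), one of the following holds:

- $\epsilon_{j+1}=\epsilon_j$ and $\rho(j+1)=\rho(j)+1$;
- $\epsilon_{j+1}=\epsilon_j+1$, $\rho(j)=r$ and $\rho(j+1)=0$.

Hence $s=\rho(j)+(r+1)\epsilon_j-j$ is independent of $j$. Since $r+1=m+2$, we get $M_{RT_j}[m\epsilon_j]=Z'_{j+s}[j+s]$. So the claim for $T_j$ is equivalent to
$$\mathbb SZ_j\cong Z'_{j+s}[s+m\,\epsilon(U)].$$
This holds for $j<r$ by induction, and then for $j=r$ by Lemma 6. ∎

### The period

Put $D=rh+2$. On blocks, $[D]=G^h$. Hence $R^DB=B$ and $\sum_{0\le i<D}\epsilon(R^iB)=h$. By Proposition 8, $\mathbb S^D$ shifts $M_x$ by $mh$ times the number of blocks of $x$. Lemma 7 with $N_x=M_x$ gives $\mathbb S^D\cong[mnh]$.

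If $-1\in W$, Lemma 1(d) gives $[D/2]=G^{h/2}$ on blocks. The same argument yields $\mathbb S^{D/2}\cong[mnh/2]$.

### Optimality

Suppose $\mathbb S^d$ is a shift, with $d>0$. Then $M_{R^dx}\cong M_x$ for all $x\in L$.

For $T\in X\setminus L$ the module $M_T$ is not projective: writing $T=T_r$, Lemma 6 gives $\operatorname{Ext}^m(M_{T_r},M_{T_0})\neq0$. Therefore $R^dx=x$ for all $x\in L$.

The block $B=B_{a,0}$ is the unique block of $\Lambda$ missing from $T_1(\Lambda/B)\in L$. So $R^dB=B$, that is, $B[d]=G^tB$ for some $t$. Equivalently $\tau^{-t}B=B[u]$, with $u=d-rt$. From $\tau^{-h}=[2]$ we get $2t=hu$, and so $d=uD/2$.

If $u$ is odd, then $h$ is even and $c^{h/2}=c^t$ negates every vector of the basis $\theta(B_{a,0})$, so $-1\in W$. Finally, $d$ determines the shift. This proves all assertions about (A). ∎

## 6. Proof of (B)

Now $X$ consists of the saturated silting objects in degrees $0,\dots,m$, and the high blocks occurring in $X$ are those of degree $m$. For rigid modules $T^0,\dots,T^m$, the sum $\bigoplus_iT^i[i]$ is presilting if and only if $\operatorname{RHom}(T^j,T^i)=0$ for all $j>i$. In place of single modules $M_T$ we use total complexes of cubes of them.

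### Frames

A *flag* $F$ is a chain of steps $0=\mathcal E_0\subset\dots\subset\mathcal E_\ell$, with $\ell\ge0$. Its *top* is $\mathcal E_\ell$. Let $\square(F)$ be the set of saturated rigid modules in $\mathcal E_\ell$ whose summands lying in $\mathcal E_i$ generate $\mathcal E_i$, for every $i$. By Lemma 3(d),(e), the poset $\square(F)$ is a product of chains $\{0,\dots,e\}$, one for each step. It is thus a Boolean lattice.

A *frame* $\mathbf F=(F^0,\dots,F^m)$ is a tuple of flags whose tops $\mathcal W^i$ generate $\mathcal D$ and satisfy $\operatorname{RHom}(\mathcal W^j,\mathcal W^i)=0$ for $j>i$. Put
$$\square(\mathbf F)=\Big\{\bigoplus_iT^i[i]:T^i\in\square(F^i)\Big\}\subset X .$$
The induced order is the product order. Let $N(\mathbf F)$ be the total complex of the commutative cube $T\mapsto M_T$ on $\square(\mathbf F)$, with $M_T$ in cohomological degree equal to the rank of $T$ in the cube.

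Define
$$R\mathbf F=(\tau F^m,F^0,\dots,F^{m-1}).$$
This is a frame, because $(\mathcal W^m)^{\perp\perp}=\tau\mathcal W^m$ by Serre duality. Let $\kappa(\mathbf F)$ be the sum, over the steps of $F^m$, of $m-1$ if the label is a projective $\Lambda$-module and $m$ otherwise.

**Lemma 9.** *Let $\mathbf G$ be obtained from a frame by deleting the last step of one flag. For each $0\le i\le m$ there is a unique frame $\mathbf G_i$ obtained by appending a step to the $i$-th flag of $\mathbf G$. Let $e_i$ be the number $e$ of this step, and put $\delta_i=\sum_{l<i}(1+e_l)$. Then*
$$Z_i=N(\mathbf G_i)[-\delta_i]\qquad(0\le i\le m)$$
*is a polygon. Moreover $\delta_{m+1}=m+1+e$, where $e$ belongs to the step from the thick subcategory generated by $\mathbf G$ to $\mathcal D$.*

*Proof.* Define $\square(\mathbf G)$ as for frames. Its elements $U$ are ridges, and they all generate the same thick subcategory. Each has completions $T_0(U),\dots,T_q(U)$ in $X$, with $q=m+e$.

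By Lemma 3(c),(f), the degrees of $B_0,\dots,B_q$ increase weakly and take every value $0,\dots,m$. A block $B_j$ of degree $i$ extends the $i$-th flag by a step, and this gives a frame $\mathbf G_i$. It is unique, since each top of a frame is determined by the other tops through orthogonality.

It follows that $\square(\mathbf G_i)$ consists of the $T_j(U)$ with $\deg B_j=i$. For each $U$ there are $1+e_i$ of these. They are therefore those with $\delta_i\le j<\delta_{i+1}$. In particular $\delta_{m+1}=q+1$.

Let $K_j$ be the total complex of the cube $U\mapsto M_{T_j(U)}$ on $\square(\mathbf G)$. By Lemma 3(d) and (4), we have an exact sequence of complexes
$$0\to K_0\to\dots\to K_q\to0 .$$
Its total complex is acyclic. Filtering it by the conditions $j\ge\delta_i$ gives the subquotients $Z_i$.

It remains to check the Hom conditions. Let $j<\delta_m$, and let $\mathcal W^m$ be the top of the $m$-th flag of $\mathbf G$. The high blocks of $T_j(U)$ lie in $\mathcal W^m$. The low blocks of any $T_l(U')$ lie in the top of the $0$-th flag of $\mathbf G_0$, hence in $(\mathcal W^m)^\perp$. So one of the cases of Lemma 5 always applies to the pair $T_j(U),T_l(U')$. We also have $U'\le U[1]$ for all $U,U'\in\square(\mathbf G)$, since $\Lambda$ is hereditary. By Lemma 3(d),
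$$\operatorname{RHom}(M_{T_j(U)},M_{T_l(U')})=\begin{cases}k&\text{if }U\le U'\text{ and }l\in\{j,j+1\},\\0&\text{otherwise,}\end{cases}$$
with composition as in $\mathcal N$.

Thus the ordinary Hom complex computes $\operatorname{RHom}(K_j,K_l)$, and it is zero unless $l\in\{j,j+1\}$. In these two cases it is the endomorphism complex of the Koszul resolution of the simple module at the top of the Boolean lattice $\square(\mathbf G)$. That simple module is exceptional. So $\operatorname{RHom}(K_j,K_l)=k$, spanned by the identity or by the map $K_j\to K_{j+1}$.

For $i<m$, the object $Z_i$ is, up to shift, either $K_{\delta_i}$ or the cone of $K_{\delta_i}\to K_{\delta_i+1}$. It involves only indices $j<\delta_m$. In both cases $Z_i$ is exceptional, and $\operatorname{RHom}(Z_i,Z_l)=0$ for $l\notin\{i,i+1\}$. ∎

**Proposition 10.** *For every frame, $\mathbb SN(\mathbf F)\cong N(R\mathbf F)[\kappa(\mathbf F)]$.*

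*Proof.* Use induction on the length of $F^m$. If it is zero, then $\square(\mathbf F)\subset L$, and the claim follows by applying (3) termwise.

Otherwise delete the last step of $F^m$, with label $S$, to obtain $\mathbf G$. Then $\mathbf F=\mathbf G_m$. Put $\mathbf G'=R\mathbf G$, defined by the same formula as for frames, and use primes for its data. By uniqueness in Lemma 9,
$$R\mathbf G_i=\mathbf G'_{i+1}\quad(i<m),\qquad R\mathbf F=\mathbf G'_0 .$$

For $i<m$ the frames $\mathbf G_i$ and $\mathbf G'_{i+1}$ have the same appended step. So $\delta'_{i+1}-\delta_i$ is constant for $0\le i\le m$. Also $\kappa_0=\kappa(\mathbf G_i)$ is the same for all $i<m$. By induction,
$$\mathbb SZ_i\cong Z'_{i+1}[\kappa_0+\delta'_{m+1}-\delta_m]\qquad(i<m).$$
By Lemma 6 this also holds for $i=m$. Since $Z'_{m+1}=N(R\mathbf F)[-2]$ and $\delta'_{m+1}=m+1+e'$, we obtain
$$\mathbb SN(\mathbf F)\cong N(R\mathbf F)[\kappa_0+m-1+e'].$$

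It remains to find $e'$. Let $\mathcal W^i$ be the tops of $\mathbf G$. For $i<m$ we have $\operatorname{RHom}(S,\mathcal W^i)=0$, since $\mathbf F$ is a frame. By Serre duality $\operatorname{RHom}(S,\tau\mathcal W^m)=0$, since $S\in(\mathcal W^m)^\perp$. So $S$ is left orthogonal to all tops of $\mathbf G'$, and $\nu S$ is right orthogonal to them.

The label of the step from $\mathbf G'$ to $\mathcal D$ is therefore a shift of $\nu S$. This label is injective exactly when $S$ is projective. By Lemma 3(f), $\kappa_0+m-1+e'=\kappa(\mathbf F)$. ∎

### The period

The operation $R^{m+1}$ applies $\tau$ to every flag, so $R^{(m+1)h}=\mathrm{id}$. During these $(m+1)h$ rotations, a step with label $S$ is in position $m$ exactly $h$ times. Its labels there are shifts of $S,\tau S,\dots,\tau^{h-1}S$.

The functor $\tau$ lowers the degree exactly on shifted projectives, and $\tau^h=[-2]$. So exactly two of these labels are projective. Hence $\mathbb S^{(m+1)h}$ shifts $N(\mathbf F)$ by $mh-2$ times the number of steps of $\mathbf F$. If $-1\in W$, Lemma 1(d) halves both the period and this count.

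Finally, let $x=\bigoplus_{i<m}x^i[i]\in L$. List the blocks of $x^i$ in the order of Lemma 1(a), and let $F^i$ be the flag generated by the initial segments. Let $F^m$ have length zero. This gives a frame $\mathbf F$ with $x\in\square(\mathbf F)\subset L$.

Each block $B$ added in these flags has no maps to the earlier ones. So the next completion at that step uses $B[1]$, which is not a module. Hence $x$ is the maximum of $\square(\mathbf F)$, and Lemma 7 applies with $N_x=N(\mathbf F)$. For $x=\Lambda$ the frame has $n$ steps. This proves (B) and its halved form. ∎

## 7. Complements

### Comparison with the combinatorial lattices

The following is the usual dictionary; see [Th, STW] in types $ADE$. By (2), the blocks of degree $0$ correspond to the positive roots of $W$, listed along the $c$-sorting word of the longest element. Blocks of degrees $0,\dots,m-1$ thus give the $m$-coloured positive roots. Let $B_{a,0}[m]$ correspond to $-\alpha_a$.

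Call two blocks compatible if their sum is presilting. By (5), taken with $r=m$, compatibility is invariant under $R$, which is the rotation of coloured almost positive roots. Moreover $-\alpha_a$ is compatible with the other negative simple roots, and with a coloured positive root exactly when $\alpha_a$ does not occur in it. These properties characterise compatibility in the generalized cluster complex [FR, STW].

Every compatible sum $U$ extends to an element of $L_m$: apply (F4) to $\{Z:\Lambda\oplus U\le Z\}$. So $L_m$ is the set of $m$-clusters, and $L_m^+$ is the set of positive ones.

Let $x<y$ in $\mathcal L$. By [AI, Theorem 2.35], some irreducible silting mutation $x'$ of $x$ satisfies $x<x'\le y$. Write $x=T_j(x/B)$, where $B$ is the block of the mutated summand. Lemma 2 gives $\operatorname{Hom}(y,S_0[j])=0$ for one summand $S_0$ of the label $S$. By Lemma 1(c) this holds for all summands, so $T_{j+1}\le y$ by Lemma 3(a).

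Hence the flips $T_j<T_{j+1}$ generate the order. Each replaces a block by a later one, since $\operatorname{Hom}(B_j,\tau B_{j+1})\ne0$. This is the increasing flip order of [STW], which for $m=1$ is the Cambrian order [RS]. Other conventions invert $c$ or reverse the order; neither change affects the Theorem.

### The truncation is needed

In type $A_2$, the lattice $L_2^+$ consists of a chain $x_0<\dots<x_4$ and two further elements $y,z$ with $x_0<y<x_3$ and $x_1<z<x_4$. Consider covariant representations of the *untruncated* lattice, and denote the class of a simple module by its vertex.

Let $v_0$ be the class of the constant representation, and put $v_i=\mathbb S^iv_0$. Sending projectives to injectives gives
$$v_1=x_0,\qquad v_2=x_2+x_3,\qquad v_3=-(x_3+x_4+y+z),$$
$$v_4=-x_0+x_2+x_3+x_4,\qquad v_5=v_0-v_2+v_3 .$$
The vectors $v_0,\dots,v_4$ are linearly independent, so the minimal polynomial of $v_0$ is $(t^2-1)(t^3+1)$. It has a double root. Hence $\mathbb S$ has infinite order on $K_0$, and the untruncated lattice is not fractionally Calabi–Yau. By (B), its truncation satisfies $\mathbb S^9\cong[8]$.

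## References

- [AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012).
- [Br] K. Brüning, *Thick subcategories of the derived category of a hereditary algebra*, Homology Homotopy Appl. 9 (2007).
- [BRT] A. B. Buan, I. Reiten, H. Thomas, *Three kinds of mutation*, J. Algebra 339 (2011).
- [Ch] F. Chapoton, *Posets and fractional Calabi-Yau categories*, arXiv:2303.11656.
- [FR] S. Fomin, N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005).
- [Go] T. Gottesman, *Fractionally Calabi-Yau lattices that tilt to higher Auslander algebras of type A*, arXiv:2406.09148.
- [IgT] K. Igusa, G. Todorov, *Signed exceptional sequences and the cluster morphism category*, arXiv:1706.02041.
- [InT] C. Ingalls, H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009).
- [KV] B. Keller, D. Vossieck, *Aisles in derived categories*, Bull. Soc. Math. Belg. Sér. A 40 (1988).
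- [Kl] M. Kleinau, *Cambrian lattices are fractionally Calabi-Yau via 2-cluster combinatorics*, arXiv:2603.23354.
- [La] S. Ladkani, *Universal derived equivalences of posets of tilting modules*, arXiv:0708.1287.
- [Lu] G. Lusztig, *Some examples of square integrable representations of semisimple p-adic groups*, Trans. Amer. Math. Soc. 277 (1983).
- [Pa] S. Pan, *Relative tilting, interlacing categories and rational Dyck posets*, arXiv:2608.06696.
- [RS] N. Reading, D. Speyer, *Cambrian fans*, J. Eur. Math. Soc. 11 (2009).
- [Ro] B. Rognerud, *The bounded derived categories of the Tamari lattices are fractionally Calabi-Yau*, arXiv:1807.08503.
- [STW] C. Stump, H. Thomas, N. Williams, *Cataland: Why the Fuss?*, arXiv:1503.00710.
- [Th] H. Thomas, *Defining an m-cluster category*, J. Algebra 318 (2007).
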